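\documentclass{amsart}

\usepackage{amssymb, enumitem, mathtools, tikz}
\setlist{itemsep=4pt, topsep=2pt, leftmargin=22pt}
\usepackage[numbers, sort&compress]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\one}{\mathbf 1}
\newcommand{\tri}[1]{\langle #1\rangle}

\title[Theta graphs and paths with disjoint chords]
{The $e$-positivity of theta graphs and of paths with disjoint chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Zhou showed that a path with one added chord is $e$-positive. We determine all patterns of pairwise disjoint chords on a path that give $e$-positive graphs regardless of the distances between the chord ends. Apart from two families treated by Tom and Vailaya, there is exactly one such pattern, and it yields the theta graphs. In particular, we prove Wang's conjecture that all theta graphs are $e$-positive. We also characterize the connected graphs all of whose subdivisions are $e$-positive.
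\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\citet{Sta95} lifted the chromatic polynomial of a graph $G$ to a symmetric function $X_G$, and asked when $G$ is \emph{$e$-positive}, that is, when $X_G$ is a nonnegative combination of the elementary symmetric functions $e_\lambda$. For three decades the central case was the conjecture of \citet{SS93}, which \citet{Gua13} reduced to unit interval graphs and \citet{Hik24} proved. Its quasisymmetric refinement, due to \citet{SW16}, is proved in a recent preprint of \citet{OAI26}, and \citet{Vai26} has extended Hikita's theorem to all proper circular arc graphs. All of these graphs are claw-free.

Much less is known when claws are present. \citet{WZ24} introduced the composition method, in which $X_G$ is expanded in the functions $e_I$ indexed by compositions~$I$. With it they obtained a formula for tadpoles and proved the $e$-positivity of \emph{hats}, the graphs formed by a path and one chord. \citet{TV24,TV25} extended the theorem on hats to sequences of cycles and unit interval graphs glued at single vertices, and to the graphs obtained by closing up such sequences. To our knowledge this is the strongest generalization so far.

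The simplest $2$-connected graphs after cycles are the \emph{theta graphs} $\theta_{abc}$, which consist of two vertices joined by three internally disjoint paths of lengths $a\ge b\ge c\ge1$. \citet{Wang25} proposed the following.

\begin{conjecture}[Wang]\label{conj:theta}
Every theta graph is $e$-positive.
\end{conjecture}

He proved the case $c=1$, extending work of \citet{WW23}, and \citet{CHW24} proved the case $c=2$. Both proofs group compositions by reversing some of their parts. We know of no proof for any fixed $c\ge3$. These graphs contain induced claws, and they do not arise from the gluing construction above.

A theta graph is a path with two crossing chords, one starting at each end. The theorem on hats and Conjecture~\ref{conj:theta} are thus instances of one question: which patterns of chords on a path give an $e$-positive graph no matter how far apart the chord ends are?

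In this paper, we prove Conjecture~\ref{conj:theta}, see Theorem~\ref{thm:theta}, and we answer the question for any number of pairwise disjoint chords, see Theorem~\ref{thm:chords}. The patterns that work are exactly
\begin{itemize}
\item the \emph{chains}, in which no two chords overlap; these include the hats;
\item the \emph{necklaces}, which are chains closed up into a cycle; and
\item the pattern of theta graphs.
\end{itemize}
The positivity of the first two families is due to Tom and Vailaya. The positivity of the third and the completeness of the list are new. Every other pattern already fails at a coefficient of the form $[e_{33\dotsm3}]X_G$. We also show that all subdivisions of a connected graph are $e$-positive if and only if $\sum_v|\deg v-2|\le2$, see Theorem~\ref{thm:subdivision}. The question remains open for chords that share ends.

Our proof of Conjecture~\ref{conj:theta} takes three steps.
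\begin{description}
\item[Step 1]
We express $X_{\theta_{abc}}$ through tadpoles, as in \cite{CHW24}, and single out at most two parts of each composition. The other parts contribute a function $R_m(x,y,z)$, which is a sum of three functions of one variable.
\item[Step 2]
We show that $R_m(x,y,z)$ is $e$-positive whenever $x+y+z>m$. This is an analog of the subadditivity of the renewal function in probability.
\item[Step 3]
A linear combination of values of $R_m$ is unchanged when first, second or third arguments are exchanged between its terms. We use such exchanges to reach a nonnegative combination of triples to which Step~2 applies.
\end{description}
For the completeness of the list, we evaluate $X_G$ at the cube roots of unity. Under this evaluation, averaging over the positions of a chord has the effect of deleting it, which reduces the problem to five graphs on six vertices.

Section~\ref{sec:pre} collects the known results that we use, and develops the two tools just described. Section~\ref{sec:main} treats theta graphs, paths with disjoint chords, and subdivisions, in this order.

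\section{Preliminaries}\label{sec:pre}

\subsection{Compositions and symmetric functions}
We write $I=i_1\dotsm i_s\vDash n$ if $I$ is a composition of $n=|I|$, and put $e_I=e_{i_1}\dotsm e_{i_s}$, with $e_0=1$. The number $0$ has only the empty composition. Following \cite{WZ24}, for $I\vDash n$ and $1\le t\le n$ we define
\[
w_I=i_1\prod_{j\ge2}(i_j-1)
\quad\text{and}\quad
\Theta_I^+(t)=\min\{i_1+\dots+i_j\colon i_1+\dots+i_j\ge t\}-t.
\]
For symmetric functions $F$ and $F'$, we write $F\succeq F'$ or $F'\preceq F$ if $F-F'$ is $e$-positive. This order is preserved by sums and by multiplication with $e$-positive functions. The symbol $\one_{P}$ equals $1$ if the statement $P$ holds, and $0$ otherwise.

\subsection{Chromatic symmetric functions}
For a graph $G$ we have
\[
X_G=\sum_\kappa\prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colorings of $G$ by positive integers. We allow parallel edges, which do not affect $X_G$, and loops, which make it zero. The length of a path is its number of edges. For $m\ge2$ and $l\ge0$, the \emph{tadpole} $T_{m,l}$ is the cycle $C_m$ with a pendant path of length~$l$. We need its expansion from \cite[Theorem~3.3]{WZ24}.

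\begin{theorem}[Wang and Zhou]\label{thm:tadpole}
For $0\le l\le n-2$, we have $X_{T_{n-l,l}}=\sum_{I\vDash n}\Theta_I^+(l+1)w_Ie_I$.
\end{theorem}

The next result is a special case of \cite[Corollary~4.11 and Section~5]{TV25}, where natural unit interval graphs are allowed in place of paths.

\begin{theorem}[Tom and Vailaya]\label{thm:TV}
Let each of $G_1,\dots,G_r$ be a path or a cycle with a first and a last vertex, these being the two ends of a path or two adjacent vertices of a cycle. Identify the last vertex of $G_i$ with the first vertex of $G_{i+1}$ for $1\le i<r$. The resulting graph is $e$-positive. So is the graph obtained by further identifying the last vertex of $G_r$ with the first vertex of $G_1$.
\end{theorem}

\subsection{A three-term inequality}
For $m\ge0$ let
\[
W_m=\sum_{I\vDash m}\prod_{j\ge1}(i_j-1)\,e_I,
\]
and let $W_m=0$ for $m<0$. Then $W_0=1$, every $W_m$ is $e$-positive, and
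\begin{equation}\label{rec:W}
W_m=\sum_{q\ge2}(q-1)e_qW_{m-q}\quad\text{for $m\ne0$}.
\end{equation}
For $x\in\mathbb Z\cup\{\infty\}$ we put $N_m(x)=\sum_{i<x}W_iW_{m-i}$, and for integers $x,y,z$ we put
\[
R_m(x,y,z)=N_m(x)+N_m(y)+N_m(z)-N_m(\infty).
\]
Note that $N_m(x)=0$ if $x\le0$ or $m<0$, and that $N_m(x)=N_m(\infty)$ if $x>m$.

\begin{lemma}\label{lem:R}
Let $m$, $x$, $y$ and $z$ be integers.
\begin{enumerate}
\item\label{itm:R1}
If $x>0$, then $R_m(x,y,z)\succeq\sum_{q\ge2}(q-1)e_qR_{m-q}(x-q,\,y,\,z)$.
\item\label{itm:R2}
If $x,y>0$, then $R_m(x,y,z)-W_m\succeq\sum_{q\ge2}(q-1)e_qR_{m-q}(x-q,\,y-q,\,z)$.
\item\label{itm:R3}
If $x+y+z>m$, then $R_m(x,y,z)\succeq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying \eqref{rec:W} to the first or to the second factor of $W_iW_{m-i}$ gives
\begin{align}
\label{N:first}
N_m(x)&=\one_{x>0}W_m+\sum_{q\ge2}(q-1)e_qN_{m-q}(x-q),\quad\text{and}\\
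\label{N:last}
N_m(x)&=\one_{x>m}W_m+\sum_{q\ge2}(q-1)e_qN_{m-q}(x),
\end{align}
also for $x=\infty$. For \eqref{itm:R1}, use \eqref{N:first} at $x$ and \eqref{N:last} at $y$, $z$ and $\infty$. The two sides then differ by $(\one_{y>m}+\one_{z>m})W_m$. For \eqref{itm:R2}, use \eqref{N:first} at $x$ and $y$, and \eqref{N:last} at $z$ and $\infty$. The two sides then differ by $\one_{z>m}W_m$.

We prove \eqref{itm:R3} by induction on $m$. If $m<0$, then $R_m=0$. If $m\ge0$, then one of the three arguments is positive, say $x$ by symmetry. Since $(x-q)+y+z>m-q$, the claim follows from~\eqref{itm:R1}.
\end{proof}

\subsection{Evaluation at the cube roots of unity}
Let $\omega=\exp(2\pi\sqrt{-1}/3)$, and define
\[
\xi(G)=X_G(1,\omega,\omega^2,0,0,\dots)=\sum_{\kappa}\prod_{v\in V(G)}\omega^{\kappa(v)},
\]
where $\kappa$ runs over the proper colorings $V(G)\to\mathbb Z/3\mathbb Z$. This evaluation sends $e_3$ to $1$ and every other $e_k$ with $k\ge1$ to $0$. Hence $\xi(G)$ is the coefficient of $e_{33\dotsm3}$ in $X_G$ if $3$ divides $|V(G)|$, and is zero otherwise.

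We sum over the colors along a path by means of transfer matrices; compare the color matrices in~\cite{Vai26}. Let $A=(\one_{c\ne c'})$ and $\Omega=\operatorname{diag}(\omega^c)$, with rows and columns indexed by $\mathbb Z/3\mathbb Z$. The vectors $\chi_k=(\omega^{kc})_c$ for $k\in\mathbb Z/3\mathbb Z$ form a basis, and
\begin{equation}\label{eigen}
\Omega\chi_k=\chi_{k+1},\qquad A\chi_k=\mu_k\chi_k,\qquad\text{where }(\mu_0,\mu_1,\mu_2)=(2,-1,-1).
\end{equation}

\begin{lemma}\label{lem:split}
Let $G'$ be obtained from $G$ by splitting a vertex $v$ into two vertices $v'$ and $v''$, distributing the edge ends at $v$ between them in any way, and joining $v'$ to $v''$ by a new path of length~$3$. Then $\xi(G')=2\xi(G)$.
\end{lemma}
\begin{proof}
Give $v'$ and $v''$ the colors $c'$ and $c''$. The total weight of $v''$ and the two new inner vertices is the $(c'',c')$-entry of $(\Omega A)^3$. By \eqref{eigen}, this matrix is $\mu_0\mu_1\mu_2=2$ times the identity.
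\end{proof}

\begin{lemma}\label{lem:average}
Let $U$ and $U'$ be disjoint sets of vertices of degree $2$ in $G$, each consisting of the three inner vertices of a path of length $4$. Then
\[
\sum_{u\in U}\sum_{u'\in U'}\xi(G+uu')=6\,\xi(G).
\]
\end{lemma}
\begin{proof}
Adding the edge $uu'$ multiplies the weight of a coloring $\kappa$ of $G$ by
\[
\one_{\kappa(u)\ne\kappa(u')}=\tfrac13\bigl(2-\omega^{\kappa(u)-\kappa(u')}-\omega^{\kappa(u')-\kappa(u)}\bigr).
\]
The constant term contributes $6\xi(G)$ in total. For the second term, fix $u$ and the colors of all vertices outside $U'$, and sum over $u'\in U'$ and over the colors of~$U'$. The factor $\omega^{-\kappa(u')}$ cancels the weight of $u'$, so the sum is a multiple of an entry of
\[
A^2\Omega A\Omega A+A\Omega A^2\Omega A+A\Omega A\Omega A^2.
\]
By \eqref{eigen}, this matrix sends $\chi_k$ to $\mu_0\mu_1\mu_2(\mu_0+\mu_1+\mu_2)\chi_{k+2}=0$. The third term contributes zero by symmetry.
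\end{proof}

\begin{lemma}\label{lem:five}
Let $\Gamma_1,\dots,\Gamma_5$ be obtained from the path $v_1\dotsm v_6$ by adding the edges listed in Table~\ref{tab:five}. Then $\xi(\Gamma_i)<0$ for each $i$.
\end{lemma}

\begin{table}[h]
\centering
\begin{tabular}{c|l|ccc|c}
&added edges&$\nu_{33}$&$\nu_{222}$&$\nu_{321}$&$\xi$\\ \hline
$\Gamma_1$&$v_1v_4,\ v_2v_4$&0&1&3&$-3$\\
$\Gamma_2$&$v_1v_4,\ v_2v_5$&1&2&7&$-3$\\
$\Gamma_3$&$v_1v_4,\ v_2v_4,\ v_4v_6$&0&0&2&$-6$\\
$\Gamma_4$&$v_1v_4,\ v_2v_5,\ v_1v_6$&1&1&6&$-6$\\
$\Gamma_5$&$v_1v_3,\ v_1v_4,\ v_1v_5,\ v_1v_6$&0&0&1&$-3$
\end{tabular}
\medskip
\caption{Five graphs with a negative $e_{33}$-coefficient.}\label{tab:five}
\end{table}

\begin{proof}
Let $\nu_\lambda$ count the partitions of the vertex set into stable sets of sizes $\lambda$. No stable set has four vertices, so a $3$-coloring has type $33$, $222$ or $321$. A partition of one of these types can be colored in six ways, with total weight $6$, $6$ and $-3$ respectively. Hence $\xi=6\nu_{33}+6\nu_{222}-3\nu_{321}$. The numbers $\nu_\lambda$ are found by inspection: $\Gamma_1$ is $K_4$ minus an edge with a pendant path of length $2$, the graph $\Gamma_2$ is $K_{2,3}$ with a pendant edge, $\Gamma_4$ is $K_{3,3}$ minus an edge, and $\Gamma_3$ and $\Gamma_5$ are the cones over $P_3\sqcup P_2$ and $P_5$.
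\end{proof}

\section{Positivity and classification for some families of graphs}\label{sec:main}

\subsection{Two expansions for theta graphs}
In this subsection and the next, $a$, $b$ and $c$ are positive integers, and $n=a+b+c-1$ is the order of $\theta_{abc}$. Let
\[
H_I(x)=\sum_{t=1}^x\Theta_I^+(t).
\]
The first expansion is a symmetric form of \cite[Theorem~3.1]{CHW24}, and it comes from the same recurrence. We include the short proof.

\begin{proposition}\label{prop:theta}
We have
\[
X_{\theta_{abc}}=\sum_{I\vDash n}\bigl(H_I(a)+H_I(b)+H_I(c)-H_I(1)-H_I(n-1)\bigr)w_Ie_I.
\]
\end{proposition}
\begin{proof}
For $1\le x\le n-1$, Theorem~\ref{thm:tadpole} gives
\begin{equation}\label{def:f}
f(x)\coloneqq\sum_{I\vDash n}H_I(x)w_Ie_I=\sum_{l=0}^{x-1}X_{T_{n-l,l}}.
\end{equation}
Suppose that $c\ge2$. Let $s$ be a vertex of degree $3$ in $G=\theta_{abc}$, and let $u$ and $v$ be its neighbors on the paths of lengths $c$ and $b$, respectively. Replace the edge $sv$ of the latter path by $uv$, and call the result $G'$. The graphs $G-su$ and $G'-su$ have the same proper colorings in which $s$ and $u$ receive equal colors. Hence $X_{G-su}-X_G=X_{G'-su}-X_{G'}$, which is the triple-deletion property of \citet{OS14}. Here $G'=\theta_{(a+1)b(c-1)}$, $G-su=T_{a+b,\,c-1}$ and $G'-su=T_{b+c-1,\,a}$. Therefore
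\[
X_{\theta_{abc}}-X_{\theta_{(a+1)b(c-1)}}=\bigl(f(c)-f(c-1)\bigr)-\bigl(f(a+1)-f(a)\bigr).
\]
By symmetry, it follows that $X_{\theta_{abc}}-f(a)-f(b)-f(c)$ depends only on $n$. For $(a,b,c)=(n-1,1,1)$ we have $X_{\theta_{abc}}=X_{C_n}=f(1)$, so the common value is $-f(1)-f(n-1)$.
\end{proof}

This expansion has negative terms. For example,
\[
X_{\theta_{222}}=35e_5+9e_{14}+9e_{32}-8e_{23}+e_{122}.
\]
To control them we pass to the function $R_m$. For integers $s$, $x$, $y$ and $z$, write
\[
\tri{x,y,z}_s=R_{n-s}(a-x,\,b-y,\,c-z).
\]
Since $a+b+c=n+1$, Lemma~\ref{lem:R}\,\eqref{itm:R3} says that
\begin{equation}\label{tri:pos}
\tri{x,y,z}_s\succeq0\quad\text{whenever $x+y+z\le s$}.
\end{equation}

\begin{lemma}\label{lem:two}
We have
\[
X_{\theta_{abc}}=\sum_{k\ge2}\sum_{q\ge0}(k-q)e_ke_q\sum_{x=q}^{k+q-2}(k+q-1-x)\tri{x,x,x}_{k+q}-\sum_{k\ge2}k(k-1)e_kW_{n-k}.
\]
\end{lemma}
\begin{proof}
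Fix $1\le t\le n-1$. Write each $I\vDash n$ as $JkJ'$, where $k$ is the part such that $|J|<t\le|J|+k$. Put $i=|J|$ and $r=t-1-i$. Then $0\le r\le k-1$ and $\Theta_I^+(t)=k-1-r$. With $k$ and $i$ fixed, the sum of $w_Ie_I$ over $J$ and $J'$ equals $e_kW_{n-k-i}$ times
\[
k\quad\text{if $i=0$},\qquad\text{and}\qquad (k-1)\sum_{q\ge1}qe_qW_{i-q}\quad\text{if $i>0$}.
\]
In both cases this factor equals $\sum_{q\ge0}(k-q)e_qW_{i-q}$. For $i>0$, this is seen by expanding the term $kW_i$ with \eqref{rec:W} and using $k(q-1)+(k-q)=(k-1)q$. Hence
\[
\sum_{I\vDash n}\Theta_I^+(t)w_Ie_I=\sum_{k\ge2}\sum_{q\ge0}(k-q)e_ke_q\sum_{r=0}^{k-2}(k-1-r)W_{t-1-q-r}W_{n-k-t+1+r}.
\]
The two subscripts of $W$ add up to $n-k-q$. Summing over $t\le x$, we find that the function in \eqref{def:f} is
\[
f(x)=\sum_{k\ge2}\sum_{q\ge0}(k-q)e_ke_q\sum_{r=0}^{k-2}(k-1-r)N_{n-k-q}(x-q-r).
\]
For $x=n-1$, each value of $N_{n-k-q}$ here equals $N_{n-k-q}(\infty)$. For $x=1$, only $q=r=0$ contributes, and $f(1)=\sum_kk(k-1)e_kW_{n-k}$. Substituting into Proposition~\ref{prop:theta} completes the proof.
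\end{proof}

\subsection{Theta graphs}
We can now prove Conjecture~\ref{conj:theta}.

\begin{theorem}[Theta graphs]\label{thm:theta}
Every theta graph is $e$-positive.
\end{theorem}
\begin{proof}
Let $a\ge b\ge c\ge1$, so that $n<3a$. We use throughout that $\tri{x,y,z}_s$ is the sum of a function of $x$, a function of $y$ and a function of $z$.

First, we bound from below the terms of Lemma~\ref{lem:two} with $q=0$, together with the subtracted sum. For $1\le r\le k-2$, the number of triples of positive integers with sum $k$ that have $r$ in a prescribed position is $k-1-r$. Therefore these terms add up to
\begin{equation}\label{pf:q=0}
\sum_{k\ge2}k(k-1)e_k\bigl(\tri{0,0,0}_k-W_{n-k}\bigr)
+\sum_{k\ge2}ke_k\sum_{\substack{x,y,z\ge1\\x+y+z=k}}\tri{x,y,z}_k.
\end{equation}
Apply Lemma~\ref{lem:R}\,\eqref{itm:R2} to the pair $(a,b)$ and to the pair $(a,c)$, and take the average. This gives
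\[
\tri{0,0,0}_k-W_{n-k}\succeq\sum_{q\ge2}(q-1)e_q\,\frac{\tri{q,q,0}_{k+q}+\tri{q,0,q}_{k+q}}2.
\]
In the second sum of \eqref{pf:q=0}, we discard the triples with $x\ge a$, as \eqref{tri:pos} allows. For $x<a$, Lemma~\ref{lem:R}\,\eqref{itm:R1} and \eqref{tri:pos} give
\[
\tri{x,y,z}_k\succeq\sum_{q=2}^{k-1}(q-1)e_q\tri{x+q,\,y,\,z}_{k+q}.
\]

Second, we collect the terms that carry the factor $e_ke_q$, for each $k\ge q\ge1$. For $k=q$ we only get $\frac12k(k-1)^2\bigl(\tri{k,k,0}_{2k}+\tri{k,0,k}_{2k}\bigr)$, which is $e$-positive by \eqref{tri:pos}. For $k>q$, the contributions of $(k,q)$ and $(q,k)$ in Lemma~\ref{lem:two} cancel in the range $x\ge k$. Hence
\[
X_{\theta_{abc}}\succeq\sum_{k>q\ge1}e_ke_qZ_{kq},
\]
where, with the subscript $k+q$ omitted from all brackets,
\begin{align*}
Z_{kq}&=(k-q)\sum_{x=q}^{k-1}(k+q-1-x)\tri{x,x,x}
+k(q-1)\sum_{\substack{x,y,z\ge1,\ x<a\\x+y+z=k}}\tri{x+q,\,y,\,z}\\
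&\quad+(k-1)(q-1)\Bigl(k\,\frac{\tri{q,q,0}+\tri{q,0,q}}2+q\,\frac{\tri{k,k,0}+\tri{k,0,k}}2\Bigr).
\end{align*}
It suffices to show that $Z_{kq}\succeq0$. Fix $k>q\ge1$. We can suppose that $m=n-k-q\ge0$, since otherwise $Z_{kq}=0$. In particular,
\begin{equation}\label{pf:3a}
k+q<3a.
\end{equation}

Third, we rewrite $Z_{kq}$ in terms of triples with sum $k+q$. Let
\[
\varphi(s)=N_m(a-k-q+s)-N_m(\infty)
\quad\text{and}\quad
\psi(y)=\frac{N_m(b-y)+N_m(c-y)}2.
\]
Then $\frac12\bigl(\tri{x,y,z}+\tri{x,z,y}\bigr)=\varphi(k+q-x)+\psi(y)+\psi(z)$. By \eqref{tri:pos},
\[
B(y,z)\coloneqq\varphi(y+z)+\psi(y)+\psi(z)\succeq0\quad\text{for all integers $y$ and $z$}.
\]
Note that $B(y,z)=B(z,y)$. For $s\ge1$ put
\[
L_s=\sum_{y=1}^{s-1}B(y,\,s-y)=(s-1)\varphi(s)+2\sum_{y=1}^{s-1}\psi(y).
\]
We claim that
\begin{equation}\label{pf:layers}
\sum_{q<s<k}L_s+qL_k-(k-1)L_q
=\sum_{x=q}^{k-1}(k+q-1-x)\tri{x,x,x}+(k-1)(q-1)\bigl(\varphi(k)-\varphi(q)\bigr).
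\end{equation}
Indeed, $\tri{x,x,x}=\varphi(k+q-x)+2\psi(x)$. On the left side, the coefficient of $2\psi(y)$ is $(k-q-1)+q-(k-1)=0$ for $1\le y<q$, and is $(k-1-y)+q$ for $q\le y<k$. On both sides, the coefficient of $\varphi(s)$ is $s-1$ for $q<s<k$, is $q(k-1)$ for $s=k$, and is $-(k-1)(q-1)$ for $s=q$. This proves \eqref{pf:layers}.

The last parenthesis in $Z_{kq}$ equals
\[
k\bigl(\varphi(k)+\psi(q)+\psi(0)\bigr)+q\bigl(\varphi(q)+\psi(k)+\psi(0)\bigr)
=kB(0,q)+qB(0,k)+(k-q)\bigl(\varphi(k)-\varphi(q)\bigr).
\]
Together with \eqref{pf:layers}, this yields
\begin{equation}\label{pf:Z}
\begin{split}
Z_{kq}&=(k-q)\Bigl(\sum_{q<s<k}L_s+qL_k-(k-1)L_q\Bigr)\\
&\quad+(k-1)(q-1)\bigl(kB(0,q)+qB(0,k)\bigr)+k(q-1)\sum_{x=1}^{\min(a,k)-1}L_{k-x}.
\end{split}
\end{equation}
The only negative term is $-(k-q)(k-1)L_q$. We have two cases.

Suppose that $k<2q$. Then $3(k-q)<k+q$, so $k-q<a$ by \eqref{pf:3a}. Thus the last sum in \eqref{pf:Z} contributes the term $k(q-1)L_q$. Since $k-q\le q-1$, this term absorbs the negative one, and $Z_{kq}\succeq0$.

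Suppose that $k\ge2q$. Then $q<a$ by \eqref{pf:3a}. For all integers $j$ and $u$, the definition of $B$ gives
\[
B(j,\,q-j)+B(0,\,q+u)+B(j+u,\,q)=B(0,q)+B(j+u,\,q-j)+B(j,\,q+u).
\]
Consequently,
\begin{equation}\label{pf:hexagon}
B(j,\,q-j)\preceq B(0,q)+B(j+u,\,q-j)+B(j,\,q+u).
\end{equation}
For each $1\le j<q$, use \eqref{pf:hexagon} once for every $1\le u\le k-q-j$, and $q+j-1$ more times for $u=k-q-j$. This makes $k-1$ uses for each $j$. Adding them up, we obtain
\begin{align*}
(k-1)L_q&\preceq(k-1)(q-1)B(0,q)\\
&\quad+\sum_{j=1}^{q-1}\Bigl(\sum_{u=1}^{k-q-j}B(j+u,\,q-j)+\sum_{u=1}^{k-q-j-1}B(j,\,q+u)\Bigr)\\
&\quad+\sum_{j=1}^{q-1}(q+j)B(j,\,k-j)+\sum_{j=1}^{q-1}(q+j-1)B(k-q,\,q-j).
\end{align*}
We bound the three sums over $j$ in turn.
\begin{itemize}
\item
In the first sum, each pair of arguments consists of positive integers whose sum lies strictly between $q$ and $k$. These ordered pairs are distinct, because the second entry is less than $q$ in one inner sum and greater than $q$ in the other. Hence the first sum is $\preceq\sum_{q<s<k}L_s$.
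\item
Since $j<k/2$, the ordered pairs $(j,\,k-j)$ and $(k-j,\,j)$ for $1\le j<q$ are all distinct. As $q+j\le2q$, the second sum is $\preceq qL_k$.
\item
Since $k-q>q-j$, we have $2B(k-q,\,q-j)\preceq L_{k-j}$. As $q+j-1\le2(q-1)$, the third sum is $\preceq(q-1)\sum_{j=1}^{q-1}L_{k-j}$.
\end{itemize}
Therefore
\[
(k-1)L_q\preceq\sum_{q<s<k}L_s+qL_k+(k-1)(q-1)B(0,q)+(q-1)\sum_{j=1}^{q-1}L_{k-j}.
\]
Multiply this by $k-q$ and compare with \eqref{pf:Z}. Since $k-q\le k$ and $q\le\min(a,k)$, we conclude that $Z_{kq}\succeq0$.
\end{proof}

For example, the smallest theta graph with $c\ge3$ has
\[
X_{\theta_{333}}=152e_8+72e_{71}+100e_{62}+28e_{53}+8e_{521}+36e_{44}+36e_{431}+28e_{422}+8e_{332}+2e_{2222}.
\]

\subsection{Paths with disjoint chords}
A \emph{diagram} $D$ consists of a path $v_1\dotsm v_n$ with $n\ge2$ and a set of additional edges, called \emph{chords}, no two of which share an end. We denote a chord $v_iv_j$ with $i<j$ by $(i,j)$, and we allow $j=i+1$. A chord is \emph{inner} if it contains neither $v_1$ nor $v_n$. Two chords $(i,j)$ and $(k,l)$ with $i<k$ \emph{overlap} if $k<j$. In this case they are \emph{nested} if $l<j$, and they \emph{cross} if $l>j$.

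A \emph{stretching} of $D$ is a graph obtained by subdividing the edges of the path, each any number of times, while leaving the chords intact. The hats are the stretchings of the diagrams with one chord. We call $D$
\begin{itemize}
\item a \emph{chain} if no two chords overlap;
\item a \emph{necklace} if $(1,n)$ is a chord, and none of the inner chords crosses another or separates two others on the cycle $v_1\dotsm v_nv_1$;
\item a \emph{theta diagram} if its only chords are $(1,j)$ and $(i,n)$, where $1<i<j<n$.
\end{itemize}
See Figure~\ref{fig:diagrams}.

\begin{figure}[h]
\begin{tikzpicture}[scale=.5, semithick]
\foreach \s in {0,8.5,17}{
  \begin{scope}[xshift=\s cm]
  \draw (0,0)--(7,0);
  \foreach \x in {0,...,7} \fill (\x,0) circle (3pt);
  \end{scope}}
\draw (1,0) to[bend left=70] (3,0);
\draw (4,0) to[bend left=70] (6,0);
\draw (8.5,0) to[bend left=55] (15.5,0);
\draw (9.5,0) to[bend left=70] (11.5,0);
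\draw (12.5,0) to[bend left=70] (14.5,0);
\draw (17,0) to[bend left=55] (22,0);
\draw (19,0) to[bend left=55] (24,0);
\end{tikzpicture}
\caption{A chain, a necklace, and a theta diagram.}\label{fig:diagrams}
\end{figure}

The \emph{nodes} of $D$ are $v_1$, $v_n$ and the ends of the chords. They cut the path into \emph{segments}. A \emph{resizing} of $D$ is a graph obtained by replacing every segment with a path of any length, where length $0$ means that the two nodes are identified. We say that $D$ is \emph{admissible} if $\xi(G)\ge0$ for every stretching $G$ of $D$. By Lemma~\ref{lem:split}, lengthening a segment by $3$ doubles $\xi$. Hence $D$ is admissible if and only if $\xi(G)\ge0$ for every resizing $G$ of~$D$.

\begin{lemma}\label{lem:delete}
Let $D$ be admissible, and let $\gamma\ne(1,n)$ be a chord that is inner or overlaps no other chord. Then the diagram $D-\gamma$ is admissible.
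\end{lemma}
\begin{proof}
Let $G$ be a resizing of $D-\gamma$. In proving $\xi(G)\ge0$, we can suppose that all segments of $G$ are long. If $\gamma$ overlaps no other chord, then its ends are consecutive nodes of $D$. Doubling a suitable edge of $G$ then gives a resizing of $D$, and does not change $\xi$.

If $\gamma$ is inner, choose disjoint sets $U$ and $U'$ of three consecutive vertices, inside the segments of $G$ that correspond to those containing the two ends of $\gamma$. For all $u\in U$ and $u'\in U'$, the graph $G+uu'$ is a resizing of $D$. Hence $\xi(G)\ge0$ by Lemma~\ref{lem:average}.
\end{proof}

\begin{theorem}[Paths with disjoint chords]\label{thm:chords}
For a diagram $D$, the following are equivalent.
\begin{enumerate}
\item\label{itm:epos} Every stretching of $D$ is $e$-positive.
\item\label{itm:adm} No stretching of $D$ has a negative $e_{33\dotsm3}$-coefficient.
\item\label{itm:list} The diagram $D$ is a chain, a necklace, or a theta diagram.
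\end{enumerate}
\end{theorem}
\begin{proof}
Clearly \eqref{itm:epos} implies \eqref{itm:adm}. Assume \eqref{itm:list}. The stretchings of a theta diagram are theta graphs, so Theorem~\ref{thm:theta} applies. The stretchings of a chain are covered by the first part of Theorem~\ref{thm:TV}. In a necklace, each inner chord cuts off an arc of the cycle that contains no end of another inner chord, and these arcs are pairwise disjoint. Thus the stretchings of a necklace are covered by the second part of Theorem~\ref{thm:TV}. This proves \eqref{itm:epos}.

Now assume \eqref{itm:adm}, that is, $D$ is admissible. We show that if $D$ is not listed in \eqref{itm:list}, then deletions as in Lemma~\ref{lem:delete} and resizing lead to a graph with $\xi<0$, a contradiction. We use freely that the path may be reversed.

\smallskip\noindent
\emph{Case 1: $(1,n)$ is a chord.} All other chords are inner. If two of them cross, delete the other inner chords and resize so that the remaining chords become $(1,6)$, $(1,4)$ and $(2,5)$ on six vertices. This is $\Gamma_4$.

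If no two inner chords cross but one separates two others, keep only these three and $(1,n)$. The six ends of the three chords cut the cycle into six arcs, and resizing can give each arc any positive length. Give the two arcs between the chords on one side length $3$, the two on the other side length $1$, and the two remaining arcs length $2$. Contracting the two arcs of length $3$ gives $\Gamma_5$, so $\xi<0$ by Lemma~\ref{lem:split}. Hence $D$ is a necklace.

\smallskip
In the other cases $(1,n)$ is not a chord. Let $\alpha$ and $\beta$ be the chords at $v_1$ and $v_n$, when they exist.

\smallskip\noindent
\emph{Case 2: $\alpha=(1,j)$ and $\beta=(i,n)$ exist, and either they overlap or some inner chord overlaps both.} If there is no inner chord, then $D$ is a theta diagram. Otherwise keep $\alpha$, $\beta$ and one inner chord $(k,l)$, chosen to overlap both if $\alpha$ and $\beta$ do not overlap. If $k$ is the smallest of $i,j,k,l$, resize so that
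\[
k=2,\qquad i=j=l=4,\qquad n=6.
\]
This is $\Gamma_3$. The case in which $l$ is the largest is symmetric. In the remaining case $k$ and $l$ lie between $i$ and $j$, and the choice of $(k,l)$ forces $i<k<l<j$. Resize so that
\[
i=k=3,\qquad l=5,\qquad j=7,\qquad n=9.
\]
Contracting the path $v_7v_8v_9v_3$ gives the cone over $P_3\sqcup P_2$, which is $\Gamma_3$. Again $\xi<0$ by Lemma~\ref{lem:split}.

\smallskip\noindent
\emph{Case 3: neither Case 1 nor Case 2 holds.} Suppose that $D$ is not a chain. If an inner chord overlaps $\alpha$ or $\beta$, say $\alpha$, delete all other inner chords. Then $\beta$, if present, overlaps nothing and can be deleted. If no inner chord overlaps $\alpha$ or $\beta$, then two inner chords overlap. Delete the other inner chords, and then $\alpha$ and $\beta$. Either way we reach an admissible diagram with exactly two chords, which overlap and avoid $v_n$. It can be resized to $\Gamma_1$ if they are nested, and to $\Gamma_2$ if they cross. Hence $D$ is a chain.
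\end{proof}

For example, the path on six vertices with the crossing chords $(1,4)$ and $(2,5)$ has $e_{33}$-coefficient $-3$. The path on nine vertices with the nested chords $(1,7)$ and $(2,4)$ has $e_{333}$-coefficient $-6$. By Lemma~\ref{lem:split}, every diagram outside the list has infinitely many stretchings that are not $e$-positive.

We have not been able to classify the patterns in which chords may share ends. The proof above does not extend to them: Lemma~\ref{lem:delete} moves the ends of one chord independently of the others, and $\xi$ vanishes identically once the chords contain a copy of $K_4$.

\subsection{Subdivisions}
If every edge may be subdivided, the classification needs no assumption on the graph other than connectivity.

\begin{theorem}[Subdivisions]\label{thm:subdivision}
Let $H$ be a connected simple graph with at least one edge. All subdivisions of $H$ are $e$-positive if and only if
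\[
\sum_{v\in V(H)}|\deg v-2|\le2.
\]
\end{theorem}
\begin{proof}
The sum is even, say $2d$, and it is invariant under subdivision. If $d\le1$, then the degrees other than $2$ form one of the multisets $\emptyset$, $\{1,1\}$, $\{1,3\}$, $\{3,3\}$ and $\{4\}$. So every subdivision is a cycle, a path, a tadpole, a theta graph, or two cycles joined by a path of length at least~$0$. These are $e$-positive by Theorems~\ref{thm:TV} and~\ref{thm:theta}.

For $d\ge2$ we use the familiar obstruction of an unbalanced bipartition. Put $\sigma(v)=1$ if $\deg v\le2$, and $\sigma(v)=-1$ otherwise. Subdivide once each edge whose ends have the same sign, and give the new vertex the opposite sign. The resulting graph $G$ is connected and bipartite, and the sizes of its two classes differ by
\[
\sum_{v\in V(H)}\sigma(v)-\sum_{uv\in E(H)}\frac{\sigma(u)+\sigma(v)}2
=\sum_{v\in V(H)}\sigma(v)\Bigl(1-\frac{\deg v}2\Bigr)=d.
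\]
Let $r$ be the size of the smaller class. In two variables,
\[
X_G=(x_1x_2)^r(x_1^d+x_2^d)=e_2^r\bigl(e_1^d-d\,e_1^{d-2}e_2+\dotsb\bigr).
\]
Hence the coefficient of $e_2^{r+1}e_1^{d-2}$ in $X_G$ is $-d<0$.
\end{proof}

We end with a degree condition that covers both hats and theta graphs.

\begin{corollary}\label{cor:excess}
Let $G$ be a simple graph with a Hamiltonian path. If
\[
\sum_{v\in V(G)}\max(\deg v-2,\,0)\le2,
\]
then $G$ is $e$-positive. The bound $2$ cannot be raised.
\end{corollary}
\begin{proof}
Suppose that $r$ edges lie off the Hamiltonian path, and that $t$ of its two ends meet such an edge. Then the sum equals $2r-t$. If $r\le1$, then $G$ is a path or a hat, and Theorem~\ref{thm:TV} applies. Otherwise $r=t=2$, so $G$ has minimum degree at least $2$, and Theorem~\ref{thm:subdivision} applies. For the graph $\Gamma_1$ the sum is $3$, and $\Gamma_1$ is not $e$-positive.
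\end{proof}

\end{document}
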